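\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\st}{st}
\newcommand{\del}{\!\setminus\!}
\newcommand{\con}{/}

\begin{document}
\title[Few Disjoint Cocircuits]{The Structure of Matroids with Few Disjoint Cocircuits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $s,n \ge 2$ and $p \ge 1$ be integers. We show that a matroid with no $U_{s,2s}$-minor, no rank-$n$ projective geometry minor, and at most $p$ disjoint cocircuits can be turned, by a bounded number of elementary lifts and projections, into a frame matroid whose graph has no large stable set. A converse also holds. No representability, connectivity or spanning restriction is assumed. This strengthens the Erd\H os--P\'osa theorem of Geelen and Kabell to a structure theorem for such matroids, and proves the structure conjecture of Geelen, Gerards, and Whittle for round matroids with no large projective geometry minor.
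\end{abstract}
\maketitle

\section{Introduction}

In~\cite{gk}, Geelen and Kabell prove that a matroid of huge rank with few disjoint cocircuits has, as a minor, a large uniform matroid or the cycle matroid or bicircular matroid of a large complete graph. Their theorem extends one of Geelen, Gerards, and Whittle~\cite{ggw03}, and its dual is the matroid form of the Erd\H os--P\'osa theorem~\cite{ep}. It finds one minor and says nothing about the rest of the matroid. In~\cite{gn}, Geelen and Nelson do describe the whole of a matroid that omits a uniform minor, but they need a clique or a projective geometry to be given as a spanning restriction. We show that, once large projective geometries are excluded, a bound on the number of disjoint cocircuits already determines the structure.

Our terminology follows~\cite{gn}. If $e$ is an element of a matroid $L$, then $L \con e$ is an \emph{elementary projection} of $L \del e$, and $L \del e$ is an \emph{elementary lift} of $L \con e$. A \emph{distance-$k$ perturbation} of $M$ is the result of applying at most $k$ of these operations to $M$. We say that $M$ is \emph{framed by} a basis $B$ if every element lies in the closure of at most two elements of $B$. The restrictions of framed matroids are the \emph{frame matroids}. Our main result is the following.

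\begin{theorem}\label{main}
For all integers $s,n \ge 2$ and $p \ge 1$, there is an integer $k$ such that, for every matroid $M$, either
\begin{itemize}
\item $M$ has $p+1$ disjoint cocircuits,
\item $M$ has a $U_{s,2s}$-minor or a rank-$n$ projective geometry minor, or
\item some distance-$k$ perturbation of $M$ is framed by a basis of $M$.
\end{itemize}
\end{theorem}

A matroid is \emph{round} if it has no two disjoint cocircuits. Matroids with a spanning clique are round, so the case $p=1$ extends \cite[Theorem~1.2]{gn}, apart from the choice of basis. There the frame is part of the hypothesis; here the difficulty is to find it. Dualizing Theorem~\ref{main} describes matroids with few disjoint circuits. For matroids representable in characteristic zero, the projective geometry outcome can be omitted.

The description is a characterization, up to the values of the constants.

\begin{theorem}\label{char}
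For a class $\cN$ of matroids, the following are equivalent.
\begin{enumerate}[(i)]
\item There exist $s,n,p$ such that no matroid in $\cN$ has a $U_{s,2s}$-minor, a rank-$n$ projective geometry minor, or $p+1$ disjoint cocircuits.
\item There exists $k$ such that each matroid in $\cN$ has a distance-$k$ perturbation that is framed by a basis $B$, where among any $k$ elements of $B$ some two lie in a common triangle.
\end{enumerate}
\end{theorem}

A \emph{clique} of a matroid is an independent set in which every two elements lie in a common triangle. The theorem of Geelen and Kabell gives minors with spanning cliques whose rank tends to infinity. We obtain such minors of linear rank.

\begin{theorem}\label{dense}
For all $s,n \ge 2$ and $p \ge 1$ there exists $\epsilon > 0$ so that, if $M$ has sufficiently large rank $r$ and has no $U_{s,2s}$-minor, no rank-$n$ projective geometry minor, and at most $p$ disjoint cocircuits, then $M$ has at least $\epsilon r^2$ points and has a minor of rank at least $\epsilon r$ with a spanning clique.
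\end{theorem}

\subsection*{Structure Theory}
The motivation for~\cite{gn} is the following conjecture, which originates in~\cite{ggw15} and appears as \cite[Conjecture~1.7]{gn}. Here $M$ is \emph{vertically $k$-connected} if there is no partition of $E(M)$ into nonspanning sets $X$ and $Y$ with $r_M(X)+r_M(Y)-r(M) < k-1$.

\begin{conjecture}\label{conj}
Given $s \ge 4$, some integer $k$ has the following property. Every vertically $k$-connected matroid with no $U_{s,2s}$-minor has a distance-$k$ perturbation that is a frame matroid, the dual of a frame matroid, or representable over a field that does not represent $U_{s,2s}$.
\end{conjecture}

The round matroids are those that are vertically $k$-connected for every $k$. In the absence of large projective geometries, we obtain the conjecture for these, and whenever the connectivity is close to the rank.

\begin{corollary}\label{conn}
For all $s,n \ge 2$ and $c \ge 0$ there is an integer $k$ so that, if $M$ is vertically $(r(M)-c)$-connected and has no $U_{s,2s}$-minor and no rank-$n$ projective geometry minor, then some distance-$k$ perturbation of $M$ is a frame matroid.
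\end{corollary}

We do not prove Conjecture~\ref{conj} in full. Our methods do not reach highly connected matroids with many disjoint cocircuits, nor matroids with large projective geometry minors. Some care is needed in the first case: Grace and van Zwam~\cite{gvz} found sparse counterexamples to the analogous statement for represented matroids that was announced in~\cite{ggw15}.

The proof of Theorem~\ref{main} starts from a contraction of $M$ that is built from cliques, and so is close to a frame matroid. We undo the contraction one element at a time. Each step may add to the error, and the main work, in Lemma~\ref{improve}, is to show that the error can always be brought back below a fixed constant. To do so we discard the current frame and build a new one from the edges at a few typical vertices.

Undefined notation is that of Oxley~\cite{oxley}.

\section{Cliques and Covers}

Fix integers $s,n \ge 2$ and $p \ge 1$. Let $\cM$ be the class of matroids with no $U_{s,2s}$-minor, no rank-$n$ projective geometry minor, and at most $p$ disjoint cocircuits. All functions and constants below may depend on $s$, $n$ and $p$.

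To keep the ground set $E$ fixed, we regard the elements of $C$ as loops of $M \con C$, and we call $M \con C$ a \emph{contraction} of $M$. Its cocircuits are cocircuits of $M$, so $\cM$ is closed under contraction. Two nonloops are \emph{parallel} if they have the same closure, even if they are equal.

We write $\codim_M(X) = r(M)-r_M(X)$, and we call $X$ a \emph{$c$-cut} if $\codim_M(E-X) \ge c$. Thus a $1$-cut is a set that contains a cocircuit, and a $c$-cut of a contraction of $M$ is a $c$-cut of $M$. We also write $\sqcap_M(X,Y) = r_M(Y) - r_{M \con X}(Y)$. This is monotone in both arguments, and grows by at most one when an element is added to $X$.

Two elements are \emph{adjacent} if they lie in a common triangle. A circuit whose rank is unchanged by a contraction is still a circuit there. In particular, adjacent elements remain adjacent in any contraction in which they are independent. We use these facts without comment.

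The first lemma comes from~\cite{gk}; see also \cite[Lemma~2.1]{gn}.

\begin{lemma}\label{cover}
If $M$ has no $U_{s,2s}$-minor, then $E(M)$ is a union of at most $4^{s r(M)}$ flats of rank less than $s$.
\end{lemma}

\begin{lemma}\label{gkclique}
There is a function $f_{\ref{gkclique}}$ so that each $M \in \cM$ with $r(M) \ge f_{\ref{gkclique}}(R)$ has a contraction with a spanning clique of size at least $R$.
\end{lemma}
\begin{proof}
By \cite[Theorem~1.1]{gk}, a matroid of sufficiently large rank with no $U_{s,2s}$-minor and at most $p$ disjoint cocircuits has an $M(K_{R+3})$-minor or a $B(K_{R+3})$-minor. In the former, the edges at a vertex form a spanning clique. In the latter, contract the edges of a $3$-cycle; the edges from one of its vertices to the other $R$ vertices then form a spanning clique. Finally, every minor of $M$ is a spanning restriction of a contraction of $M$.
\end{proof}

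We also need \cite[Theorem~3.5]{gn}, in which $tU_{1,2}$ is the direct sum of $t$ copies of $U_{1,2}$.

\begin{theorem}\label{bases}
If $M$ has no $U_{s,2s}$-minor, $r(M) \ge 4^{s(s4^s)^t}$, and $X$ and $Y$ are disjoint bases of $M$, then $M$ has a minor $N \cong tU_{1,2}$ in which $X \cap E(N)$ and $Y \cap E(N)$ are bases.
\end{theorem}

\section{Tripods}

Let $B$ be a basis of $M$. A \emph{tripod of order $m$} for $B$ is a tuple $(X;B_1,B_2,B_3)$ of $m$-element sets, where $B_1,B_2,B_3$ are disjoint subsets of $B$ and $X$ is independent in $M \con (B-B_i)$ for each $i$. Note that $X$ is then disjoint from $B$, and that $B$ also has tripods of all smaller orders. In this language, \cite[Lemma~6.1]{gn} reads as follows.

\begin{lemma}\label{oneclique}
There is an integer $m_0 \ge 1$ so that, if $M \in \cM$ and $B$ is a spanning clique of $M$, then $B$ has no tripod of order $m_0$.
\end{lemma}

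In this section we extend this to bases that are dominated by a few cliques. The next lemma isolates an argument from the proof of \cite[Lemma~6.1]{gn}.

\begin{lemma}\label{clean}
There is a function $f_{\ref{clean}}$ so that, if a basis $B$ of $M \in \cM$ has a tripod $(X;B_1,B_2,B_3)$ of order $f_{\ref{clean}}(t)$, then some contraction $N$ of $M$ has a basis, contained in $B_1 \cup B_2 \cup B_3$, that can be partitioned into $t$ triples each lying in a four-element circuit of $N$.
\end{lemma}
\begin{proof}
After a contraction, we may assume that $B = B_1 \cup B_2 \cup B_3$. Call a tripod \emph{clean at $i$} if each $x \in X$ is parallel in $M \con (B-B_i)$ to some $\pi_i(x) \in B_i$; then $\pi_i$ is a bijection. If the tripod is clean at $1$, $2$ and $3$, then each $\{x,\pi_1(x),\pi_2(x),\pi_3(x)\}$ is a circuit. So it suffices to show that a tripod of order $m \ge 4^{s(s4^s)^t}$ yields one of order $t$, in a contraction, that is clean at $1$ and is clean wherever the original was. We then apply this three times, permuting the indices.

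Let $P = (M \con (B_2 \cup B_3))|(B_1 \cup X)$. By Theorem~\ref{bases}, there are $t$-element sets $B_1' \subseteq B_1$ and $X' \subseteq X$, and an independent set $C$ of $P$ of size $m-t$, such that $B_1'$ and $X'$ are bases of $P \con C$ and each element of $X'$ is parallel there to an element of $B_1'$. Thus $C \cup B_1' \cup B_2 \cup B_3$ is a basis of $M$.

Let $\{i,i'\} = \{2,3\}$. Since $X$ is independent in $M \con (B_1 \cup B_{i'})$, the set $X'$ is independent in $M \con (C \cup B_1' \cup B_{i'})$, which has $B_i$ as a basis. So there is a $t$-element set $B_i' \subseteq B_i$ for which $X'$ is independent in $M \con Z_i$, where
\[Z_i = C \cup B_1' \cup B_{i'} \cup (B_i - B_i').\]
If the original tripod is clean at $i$, we take $B_i' = \pi_i(X')$. Then $Z_i$ is an independent subset of $\cl_M(B-B_i')$ of size $3m-t$. Hence $M \con Z_i = M \con (B-B_i')$, and in this matroid each $x \in X'$ is parallel to $\pi_i(x)$.

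Now $B_1' \cup B_2' \cup B_3'$ is a basis of $M \con (C \cup (B_2-B_2') \cup (B_3-B_3'))$, and $(X';B_1',B_2',B_3')$ is the required tripod.
\end{proof}

For the rest of the paper, set $h = f_{\ref{clean}}(3m_0p^3)$.

\begin{lemma}\label{manycliques}
Let $B$ be a basis of $M \in \cM$, and let $A \subseteq B$ be a union of at most $p$ cliques. If each element of $B-A$ is adjacent to at least $3h$ elements of $A$, then $B$ has no tripod of order $h$.
\end{lemma}
\begin{proof}
Suppose that $(X;B_1,B_2,B_3)$ is such a tripod. We first move its sets $B_i$ into $A$. Say $b \in B_1 - A$. There is a triangle $\{a,b,e\}$ with $a \in A - (B_1 \cup B_2 \cup B_3)$. Let $B_1' = (B_1 - \{b\}) \cup \{a\}$, and let $H$ be the hyperplane spanned by $X \cup (B - B_1 - \{a\})$, so $a \notin H$. If $b \notin H$, then $(X;B_1',B_2,B_3)$ is a tripod for $B$. If $b \in H$, then $e \notin H$, and $(X;B_1',B_2,B_3)$ is a tripod for the basis $B - \{b\}$ of $M \con e$. The hypotheses persist in both cases, so we may assume that each $B_i$ lies in $A$.

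By Lemma~\ref{clean} and the pigeonhole principle, some contraction $N$ of $M$ has a basis $\{a_i,b_i,c_i : 1 \le i \le 3m_0\}$ such that the $a_i$ form a clique, the $b_i$ form a clique, the $c_i$ form a clique, and each $\{x_i,a_i,b_i,c_i\}$ is a circuit for some $x_i$. For each $i \le m_0$, let $i' = i+m_0$ and $i'' = i+2m_0$, choose triangles $\{e_i,b_i,b_{i'}\}$ and $\{f_i,c_i,c_{i''}\}$, and contract
\[\{c_{i'},x_{i'},e_i,\ b_{i''},x_{i''},f_i\}.\]
In the resulting matroid, $b_i$ has the same closure as $a_{i'}$, and $c_i$ has the same closure as $a_{i''}$. The set $\{a_1,\dotsc,a_{3m_0}\}$ spans, and the rank has dropped by at most $6m_0$, so this set is a basis and hence a spanning clique. For $i \le m_0$, the set $\{x_i,a_i,a_{i'},a_{i''}\}$ is now a circuit. This gives a tripod of order $m_0$, contrary to Lemma~\ref{oneclique}.
\end{proof}

\section{Scaffolds}

A \emph{scaffold} of $M$ is a pair $(S,B)$ of subsets of $E$ such that every element is spanned in $M \con S$ by at most two elements of $B$. Its \emph{excess} is $|B| - r(M \con S)$. It is a \emph{$(t,t')$-scaffold} if $|S| \le t$ and its excess is at most $t'$. We will see in Section~\ref{framesection} that a matroid with a $(t,t)$-scaffold is close to a frame matroid. The next proof is adapted from that of \cite[Theorem~6.2]{gn}.

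\begin{lemma}\label{hall}
If a basis $B$ of $M$ has no tripod of order $m$, then $M$ has a $(4m,m)$-scaffold $(S,B')$ with $B' \subseteq B$.
\end{lemma}
\begin{proof}
Let $(X;B_1,B_2,B_3)$ be a tripod of maximum order, possibly zero. Let $S = X \cup B_1 \cup B_2 \cup B_3$ and $B' = B - S$. For $e \in E$, let $H_i(e)$ be the set of elements of $B'$ that are needed to span $e$ from the basis $X \cup (B-B_i)$. If there were distinct $b_1,b_2,b_3$ with $b_i \in H_i(e)$, then adding $e$ to $X$ and each $b_i$ to $B_i$ would give a larger tripod. So $|H_i(e)| \le 2$ for some $i$, and $(S,B')$ is a scaffold. We have $|S| = 4|X|$, and the excess is $r_M(S) - 3|X| \le |X|$.
\end{proof}

Let $(S,B)$ be a $(t,t')$-scaffold of $M$. We always assume, as we may, that $S$ is independent and spans no element of $B$. Thus
\[r(M) \ge |S| + |B| - t'.\]
For each $e \in E$, fix a smallest subset of $B$ that spans $e$ in $M \con S$, taking $\{e\}$ when $e \in B$, and call its members the \emph{ends} of $e$. We call the elements of $B$ \emph{vertices}, and two vertices are \emph{neighbours} if they are the two ends of an element. This defines a graph on $B$. The \emph{star} $\st(U)$ of a set $U \subseteq B$ is the set of elements with an end in $U$. Two sets of vertices are \emph{anticomplete} if they are disjoint and contain no pair of neighbours with one in each; their stars are then disjoint. We record four facts.

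\begin{enumerate}[(S1)]
\item Each end of $e$ is spanned by $S$, $e$ and the other end, if there is one. An element with two ends forms a triangle with them in $M \con S$.
\item For $U \subseteq B$, the set $S \cup (B-U)$ spans $E - \st(U)$ and has codimension at least $|U| - t'$.
\item If $M \in \cM$, then there are no $p+1$ pairwise anticomplete sets of size $t'+1$. In particular the graph has no stable set of size $(p+1)(t'+1)$.
\item Let $\Gamma \subseteq B$ and let $Y \subseteq \st(\Gamma)$ be independent. Call a vertex outside $\Gamma$ \emph{special} for $Y$ if it is an end of two or more elements of $Y$. There are at most $|S| + |\Gamma|$ special vertices.
\end{enumerate}

The first two are immediate, and (S3) follows from (S2). For (S4), note that $a$ special vertices, together with $S \cup \Gamma$, span at least $2a$ elements of $Y$.

We next reduce the excess to the constant $h$, at the price of enlarging $S$.

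\begin{lemma}\label{excess}
There is a function $f_{\ref{excess}}$ so that each $M \in \cM$ with a $(t,t)$-scaffold has an $(f_{\ref{excess}}(t),h)$-scaffold.
\end{lemma}
\begin{proof}
Let $(S,B)$ be a $(t,t)$-scaffold, and let $W_0 \subseteq B$ be a basis of $M \con S$. By (S3) and Ramsey's theorem, there is an integer $w = w(t)$ such that any $w$ vertices include $(t+1)(3hp+1)$ pairwise neighbours. As long as $|W_{i-1}| \ge w$, choose such a set $A_i \subseteq W_{i-1}$, and let $W_i$ be the set of vertices in $W_{i-1} - A_i$ with fewer than $3h$ neighbours in $A_i$.

If $A_1,\dotsc,A_{p+1}$ were all defined, we could choose $(t+1)$-element subsets of $A_{p+1},A_p,\dotsc,A_1$ in turn, each avoiding the neighbours of the vertices already chosen. This would contradict (S3). So $|W_i| < w$ for some $i \le p$. The basis $W_0 - W_i$ of $M \con (S \cup W_i)$ satisfies the hypotheses of Lemma~\ref{manycliques}, with $A = A_1 \cup \dotsb \cup A_i$. By Lemma~\ref{hall}, the matroid $M$ has a $(t+w+4h,h)$-scaffold.
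\end{proof}

Pairwise neighbours need not be adjacent until all of $S$ is contracted. The next lemma gets by with a number of contractions that does not depend on $|S|$.

\begin{lemma}\label{realcliques}
For all integers $a,d \ge 1$ there is an integer $R$ so that, if $M \in \cM$ has a $(d,h)$-scaffold $(S,B)$ and has $j$ disjoint $R$-cuts, where $j \le p$, then there is a set $S_1$ with $|S_1| \le 3sp$, and there are pairwise anticomplete $a$-element sets $A_1,\dotsc,A_j \subseteq B$, each of which is a clique of $M \con S_1$.
\end{lemma}
\begin{proof}
Let $E_1,\dotsc,E_j$ be the cuts and let $F_i = \cl_M(S \cup (E-E_i))$. Each element lies outside at most one $F_i$. Let $B_0 \subseteq B$ be a basis of $M \con S$ and let $U_i = B_0 - F_i$, so $|U_i| \ge R-d$. An element with one end in $U_i$ and the other in $U_{i'}$, for $i' \ne i$, would lie in neither $F_i$ nor $F_{i'}$ by (S1). So the $U_i$ are pairwise anticomplete.

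For each pair $u,v$ of neighbours, fix an element $e_{uv}$ with these ends. The matroid $M \con B_0$ has rank at most $d$. So, by (S3), Lemma~\ref{cover} and Ramsey's theorem, if $R$ is large then each $U_i$ contains a set $K_i$ of $a+2s$ pairwise neighbours such that $\{e_{uv} : u,v \in K_i\}$ has rank less than $s$ in $M \con B_0$. Let $Z_i$ be a basis for this set in $M \con B_0$. Let $P$ be the set of ends of the elements of $Z_1 \cup \dotsb \cup Z_j$, let $S_1 = P \cup Z_1 \cup \dotsb \cup Z_j$, and choose an $a$-element set $A_i \subseteq K_i - P$.

Let $N = M \con S_1$ and $I = B_0 - P$. The set $I$ is independent in $N \con S = M \con (S \cup P)$. For distinct $u,v \in A_i$, both $I$ and $S \cup \{u,v\}$ span $e_{uv}$ in $N$, so
\[r_N(\{u,v,e_{uv}\}) \le r_N(I) + r_N(S \cup \{u,v\}) - r_N(S \cup I) = 2.\]
Since $\{u,v,e_{uv}\}$ is a triangle of $N \con S$, it is a triangle of $N$. Thus $A_i$ is a clique of $N$.
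\end{proof}

\section{Splits}

A \emph{$j$-split of order $c$} of $M$ consists of a contraction $N$ of $M$ and a partition $(E_1,\dotsc,E_j)$ of $E$ into $c$-cuts of $N$ such that
\[r(N) \le (p+1)h + \sum_{i=1}^j \codim_N(E-E_i).\]
Informally, $N$ is close to the direct sum of $j$ matroids of rank at least $c$. A split of a contraction of $M$ is a split of $M$.

We prove two lemmas. The first shows that a split of large order gives a starting point for our induction.

\begin{lemma}\label{base}
If $j \le p$ and $M \in \cM$ has a $j$-split of order $f_{\ref{gkclique}}(R)$, then some contraction of $M$ has a $(10ph,10ph)$-scaffold and $j$ disjoint $R$-cuts.
\end{lemma}
\begin{proof}
Let $N$ and $(E_1,\dotsc,E_j)$ form the split, and let $F_i = E-E_i$. By Lemma~\ref{gkclique}, there is a set $C_i \subseteq E_i$, independent in $N \con F_i$, such that $N \con (F_i \cup C_i)$ has a spanning clique $A_i \subseteq E_i$ of size at least $R$. The union of the $C_i$ is independent in $N$. Contracting it reduces $r(N)$ and $\sum_i r(N \con F_i)$ by the same amount, so we may assume that each $C_i$ is empty. The $E_i$ are $R$-cuts of $N$, and $A = A_1 \cup \dotsb \cup A_j$ is independent in $N$.

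By Lemmas~\ref{manycliques} and~\ref{hall}, each $N \con F_i$ has a scaffold $(S_i,A_i)$ with $|S_i| \le 4h$. For $Z \subseteq E$, set
\[\xi(Z) = r_N(Z) - \sum_{i=1}^j r_{N \con F_i}(Z).\]
Adding an element of $E_i$ to $Z$ can change only the $i$th term of the sum, and if it does, then it increases $r_N(Z)$. So $\xi$ is nondecreasing, and takes values between $0$ and $(p+1)h$.

Start with $S = S_1 \cup \dotsb \cup S_j$. Suppose that some $e \in E_i$ is not spanned in $N \con S$ by two or fewer elements of $A$. Choose $T \subseteq A_i$ with $|T| \le 2$ so that $S_i \cup T$ spans $e$ in $N \con F_i$, and add $T \cup \{e\}$ to $S$. This increases $\xi(S)$. So we reach a scaffold $(S,A)$ of $N$ with $|S| \le 4ph + 3(p+1)h \le 10ph$. As $A$ is independent, the excess is at most $|S|$.
\end{proof}

The second shows that the absence of a split gives a small set of vertices whose star is nearly spanning. The size of this set must not depend on $d$.

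\begin{lemma}\label{dominate}
For all integers $c,d \ge 1$ there is an integer $a$ so that the following holds. Let $1 \le j \le p$, let $M \in \cM$ have no $(j+1)$-split of order $c$, and let $(S,B)$ be a $(d,h)$-scaffold of $M$. If $A_1,\dotsc,A_j \subseteq B$ are pairwise anticomplete and each has size at least $a$, then there is a nonempty set $\Gamma \subseteq A_1 \cup \dotsb \cup A_j$ with $|\Gamma| \le sp(c+h)$ and $\codim_M(\st(\Gamma)) < c$.
\end{lemma}
\begin{proof}
Call a set a \emph{sample} if it consists of exactly $c+h$ vertices from each $A_i$. For a sample $\Delta$, let $\Pi(\Delta)$ be the partition of $E$ into the $j$ stars $\st(\Delta \cap A_i)$ and the set $E - \st(\Delta)$. Take a long sequence $\Delta_0,\Delta_1,\dotsc$ of disjoint samples.

Let $W$ be the set of vertices outside $\Delta_0$ with no neighbour in $\Delta_0$. Suppose that $W$ has a $(c+h)$-element subset $W'$. The matroid $M \con (S \cup (B - \Delta_0 - W'))$ has rank at most $(j+1)(c+h)$, and by (S2) each part of $\Pi(\Delta_0)$ is a $c$-cut in it. This is a $(j+1)$-split of order $c$. So $|W| < c+h$. By (S1), the set $\st(\Delta_0) \cup S \cup \Delta_0 \cup W$ spans $M$, and so $Q = M \con \st(\Delta_0)$ has rank at most $d + (p+1)(c+h)$.

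By Lemma~\ref{cover}, there is a cover $\cL$ of $Q$ by flats of rank less than $s$, whose size is bounded in terms of $c$ and $d$. Colour each sequence $1 \le i_1 < \dotsb < i_s$ by the list of numbers
\[\rho(L,b) = r_Q\big(L \cap \st(\Delta_{i_1} \cup \dotsb \cup \Delta_{i_b})\big) \qquad (L \in \cL,\ 0 \le b \le s).\]
Let $q = d + sp(c+h)$. If $a$ is large, then by Ramsey's theorem we may renumber so that all sequences from $\{1,\dotsc,q+2s\}$ have the same colour. For each $L$ there is some $b < s$ with $\rho(L,b) = \rho(L,b+1)$. It follows that $\st(\Delta_1 \cup \dotsb \cup \Delta_b)$ spans $L \cap \st(\Delta_i)$ in $Q$ whenever $s \le i \le q+s$. So, with $\Gamma = \Delta_0 \cup \dotsb \cup \Delta_{s-1}$, the set $\st(\Gamma)$ spans $\st(\Delta_i)$ in $M$ for each of these $q+1$ values of $i$.

Let $Y$ be a basis for $\st(\Gamma)$. By (S4), one of these $q+1$ samples, say $\Delta$, has no vertex that is special for $Y$. Let $Y' = Y - \st(\Delta)$ and $N = M \con Y'$. Then $|Y-Y'| \le |\Delta|$, so
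\[r(N) \le \codim_M(\st(\Gamma)) + j(c+h).\]
Each $\st(\Delta \cap A_i)$ avoids $Y'$, so is a $c$-cut of $N$ by (S2). Moreover $\st(\Gamma)$ spans $Y' \cup \st(\Delta)$, so $\codim_N(\st(\Delta)) \ge \codim_M(\st(\Gamma))$. If $\codim_M(\st(\Gamma)) \ge c$, then $N$ and $\Pi(\Delta)$ form a $(j+1)$-split of order $c$, a contradiction.
\end{proof}

\section{Stars}

We now show that a scaffold of any bounded size can be replaced by one of constant size. The new scaffold comes from a basis that lies almost entirely in the star of a set $\Gamma$ given by Lemma~\ref{dominate}. Not every such $\Gamma$ need work, so we test several at once. The test contracts elements until a union of cliques is spanning, while nearly preserving a given flat. This is a variant of a standard argument for round matroids; see, for example, \cite[Lemma~3.2]{dhj}.

\begin{lemma}\label{improve}
There is a function $f_{\ref{improve}}$ so that, for all integers $c,d \ge 1$, there is an integer $R$ with the following property, where $t = f_{\ref{improve}}(c)$. If $1 \le j \le p$ and $M \in \cM$ has a $(d,h)$-scaffold, has $j$ disjoint $R$-cuts, and has no $(j+1)$-split of order $c$, then $M$ has a $(t,t)$-scaffold. Moreover $t \ge 10ph$.
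\end{lemma}
\begin{proof}
Set
\begin{gather*}
g = sp(c+h), \qquad \ell = 4h+3sp+c, \qquad z = 3(\ell+h)+1,\\
w = h+\ell+zg, \qquad m = 9w+1, \qquad f_{\ref{improve}}(c) = 4m.
\end{gather*}
None of these depends on $d$, and $4m \ge 10ph$. Let $u = z(2g+2m+d)$, and let $(S,B)$ be a $(d,h)$-scaffold of $M$. Ends and stars refer to this scaffold.

Suppose that $R$ is large. By Lemma~\ref{realcliques} and repeated use of Lemma~\ref{dominate}, there is a set $S_1$ with $|S_1| \le 3sp$, a set $A \subseteq B$ that is a union of $j$ cliques of $M \con S_1$, and a family of $(2d+1)(2u+d)$ disjoint nonempty sets $\Gamma \subseteq A$, each with $|\Gamma| \le g$ and $\codim_M(\st(\Gamma)) < c$.

\begin{claim}\label{thin}
There is a subfamily $\cG$ of size $2u+d$ with the following property. For $\Gamma \in \cG$, let $\st'(\Gamma)$ be the set of elements of $\st(\Gamma)$ with no end in any other member of $\cG$. Then $\codim_M(A \cup \st'(\Gamma)) < c$.
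\end{claim}
\begin{proof}[Proof of claim:]
The elements of $\st(\Gamma)$ with all their ends in $A$ are spanned by $S \cup A$. So they have a basis $L_\Gamma$ in $M \con A$ with $|L_\Gamma| \le d$. Draw an arc from $\Gamma$ to another set $\Gamma'$ in the family if an element of $L_\Gamma$ has an end in $\Gamma'$. All outdegrees are at most $d$, so this digraph is $(2d+1)$-colourable, and there is a subfamily $\cG$ of size $2u+d$ with no arcs. For $\Gamma \in \cG$ we have $L_\Gamma \subseteq \st'(\Gamma)$, and $A \cup L_\Gamma$ spans $\st(\Gamma) - \st'(\Gamma)$.
\end{proof}

Fix distinct $\Gamma_1,\dotsc,\Gamma_z \in \cG$, and let $\Gamma^*$ be their union. For each $i$, let $B^i$ be a basis of $M$ that contains a basis for $\st(\Gamma_i)$. By Lemma~\ref{hall}, we may suppose for a contradiction that each $B^i$ has a tripod $(X^i;B^i_1,B^i_2,B^i_3)$ of order $m$.

Let $U \subseteq B$ consist of $\Gamma^*$ and, for every $i$, the ends of the elements of $X^i$ and the vertices outside $\Gamma_i$ that are special for $B^i \cap \st(\Gamma_i)$. By (S4), we have $|U| \le u$. Let $F = \cl_M(S \cup U)$, so $X^i \subseteq F$. Let $Y^i$ be the set of elements of $B^i \cap \st(\Gamma_i)$ whose ends all lie in $U$, so $Y^i \subseteq F$. Fewer than $c$ elements of $B^i$ lie outside $\st(\Gamma_i)$, and each vertex of $B-U$ is an end of at most one element of $B^i \cap \st(\Gamma_i)$. Therefore
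\begin{equation}\label{nearspan}
|Y^i| \ge r(M) - c - |B-U| \ge |S|+|U|-h-c \ge r_M(F) - h - c.
\end{equation}

\begin{claim}\label{link}
There is a set $K \subseteq \cl_M(S \cup (B-\Gamma^*))$ with $\sqcap_M(K,F) \le h$ such that $M \con K$ has an $(\ell,h)$-scaffold $(C,A')$ with $A' \subseteq A$.
\end{claim}
\begin{proof}[Proof of claim:]
Let $K_0 = B - (A \cup U)$, so $\codim_M(A \cup K_0) \le d+u$. At least $d+u$ members of $\cG$ are disjoint from $U$; list them as $\Gamma_1',\Gamma_2',\dotsc$. As long as $A \cup K_0 \cup \{e_1,\dotsc,e_{i-1}\}$ has codimension at least $c$, use Claim~\ref{thin} to choose $e_i \in \st'(\Gamma_i')$ outside its closure. Let $e_1,\dotsc,e_b$ be the elements chosen, and let $K = K_0 \cup \{e_1,\dotsc,e_b\}$. No element of $K$ has an end in $\Gamma^*$, so $K \subseteq \cl_M(S \cup (B-\Gamma^*))$.

Let $a_i$ be an end of $e_i$ in $\Gamma_i'$, and let $A_0 = A - U - \{a_1,\dotsc,a_b\}$. Thus $B$ is the disjoint union of $U$, $K_0$, $\{a_1,\dotsc,a_b\}$ and $A_0$. Since $e_i$ has no end $a_{i'}$ with $i' \ne i$, it follows from (S1) that $F \cup K \cup A_0$ spans $M$. Hence
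\[r_M(F \cup K) \ge r(M) - |A_0| \ge |S|+|U|+|K_0|+b-h \ge r_M(F)+r_M(K)-h,\]
which gives $\sqcap_M(K,F) \le h$.

Choose a set $K_1$ with $|K_1| < c$ so that $A \cup K \cup K_1$ spans $M$. Then $M \con (K \cup K_1 \cup S_1)$ has a basis contained in $A$, and this basis is a union of at most $p$ cliques. By Lemmas~\ref{manycliques} and~\ref{hall}, this matroid has a $(4h,h)$-scaffold $(C_0,A')$ with $A' \subseteq A$. Take $C = C_0 \cup K_1 \cup S_1$.
\end{proof}

Let $N = M \con (K \cup C \cup \Gamma^*)$.

\begin{claim}\label{typical}
For some $i$, every element of $\st(\Gamma_i)$ is spanned in $N$ by at most one element of $A'$.
\end{claim}
\begin{proof}[Proof of claim:]
Otherwise, for each $i$ choose an element $y_i \in \st(\Gamma_i)$ for which this fails, and let $v_i \in \Gamma_i$ be an end of $y_i$. In $M$, the element $y_i$ is spanned by $K \cup C$ and two elements of $A'$, neither of which can be in $\Gamma^*$. So $y_i \in \cl_M(C \cup S \cup (B-\Gamma^*))$.

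Each $y_i$ has at most one end besides $v_i$. As in Claim~\ref{thin}, there is a set $I$ of at least $z/3$ indices such that, for distinct $i,i' \in I$, the vertex $v_{i'}$ is not an end of $y_i$. Let $T = \{v_i : i \in I\}$. The set $C \cup S \cup (B-T)$ spans each $y_i$, so by (S1) it spans $T$ and hence $M$. Now (S2) gives $|T| \le |C| + h \le \ell+h < z/3$, a contradiction.
\end{proof}

Fix such an $i$, and write $Y$ for $Y^i$ and $(X;B_1,B_2,B_3)$ for the tripod of $B^i$. For each $k \in \{1,2,3\}$, the set $X$ is independent in $M \con (Y-B_k)$. Since $X \cup Y \subseteq F$ and $\sqcap_M(K \cup C \cup \Gamma^*,F) \le h+\ell+zg = w$, we have
\begin{equation}\label{lower}
r_{N \con (Y-B_k)}(X) \ge m-w.
\end{equation}

Let $J$ be the set of elements of $A'$ that are parallel in $N$ to an element of $Y$, and for each $v \in J$ fix such an element $y(v) \in Y$. By Claim~\ref{typical}, we have $\cl_N(J) = \cl_N(Y)$. For each $x \in X$, choose a smallest set $T_x \subseteq A'$ that spans $x$ in $N$, so $|T_x| \le 2$. Let $O$ be the union of the sets $T_x - J$.

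We bound $|O|$. By the minimality of the sets $T_x$, each element of $O$ is, in $N \con (J \cup X)$, either a loop or parallel to a different element of $O$. So $O$ has rank at most $|O|/2$ there. By~\eqref{nearspan}, the set $X$ has rank at most $h+c$ in $N \con J$. Finally, $|A'| - r_N(A') \le h+zg$, so $r_{N \con J}(O) \ge |O|-h-zg$. Together these give
\[|O| \le 2(2h+c+zg) \le 2w.\]

For $k \in \{1,2,3\}$, let $X_k$ be the set of $x \in X$ such that $y(v) \in B_k$ for some $v \in T_x \cap J$. Each $x$ lies in at most two of these sets, so $|X_k| \le 2m/3$ for some $k$. The set $(Y-B_k) \cup O$ spans $X-X_k$ in $N$. By~\eqref{lower}, we get $m-w \le 2m/3+2w$, that is, $m \le 9w$. This contradicts the choice of $m$.
\end{proof}

We can now prove the result from which the others follow.

\begin{theorem}\label{maintech}
There is an integer $t$ so that every $M \in \cM$ has a $(t,t)$-scaffold.
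\end{theorem}
\begin{proof}
Set $c_p = 1$. For $j = p,p-1,\dotsc,1$ in turn, let $t_j = f_{\ref{improve}}(c_j)$ and $d_j = f_{\ref{excess}}(t_j+1)$, let $R_j$ be given by Lemma~\ref{improve} for $c_j$ and $d_j$, and let $c_{j-1} = f_{\ref{gkclique}}(R_j)$. Let $t = \max(c_0,t_1,\dotsc,t_p)$.

Let $M \in \cM$. A $(p+1)$-split of order $1$ would give $p+1$ disjoint cocircuits, so there is a least $j \in \{0,\dotsc,p\}$ for which $M$ has no $(j+1)$-split of order $c_j$. If $j = 0$, then $r(M) < c_0$, and $(S,\varnothing)$ is a $(t,t)$-scaffold for any basis $S$.

Otherwise $M$ has a $j$-split of order $c_{j-1}$. By Lemma~\ref{base}, some contraction $M \con T$ has $j$ disjoint $R_j$-cuts and a $(t_j,t_j)$-scaffold. Let $T' \subseteq T$ be minimal so that $M \con T'$ has a $(t_j,t_j)$-scaffold $(S,B)$. Suppose that $e \in T'$, and let $M' = M \con (T'-\{e\})$. Then $(S \cup \{e\},B)$ is a $(t_j+1,t_j)$-scaffold of $M'$, so $M'$ has a $(d_j,h)$-scaffold by Lemma~\ref{excess}. Since $M \con T$ is a contraction of $M'$, the matroid $M'$ has $j$ disjoint $R_j$-cuts. Since $M'$ is a contraction of $M$, it has no $(j+1)$-split of order $c_j$. By Lemma~\ref{improve}, it has a $(t_j,t_j)$-scaffold, contrary to minimality. So $T' = \varnothing$, as required.
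\end{proof}

\section{Frames}\label{framesection}

It remains to derive the results in the introduction. We use two facts from \cite[Section~5]{gn}. First, $M \con C$ is a distance-$|C|$ perturbation of $M$. Second, if $M \con C = N \con C$ or $M \del C = N \del C$, then $N$ is a distance-$2|C|$ perturbation of $M$. The construction in the next proof is what Geelen and Nelson call a shift.

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $M \in \cM$. Let $(S,B)$ be a $(t,t)$-scaffold given by Theorem~\ref{maintech}. Let $M_1 = M \con S$, let $B_0 \subseteq B$ be a basis of $M_1$, and let $W = B-B_0$, so $|W| \le t$.

Let $X = \st(W)-W$. Obtain $M_2$ from $M_1 \del X$ by putting back each $e \in X$ parallel to its end in $B_0$ if it has one, and as a loop otherwise. By (S1), we have $M_2 \con W = M_1 \con W$. Obtain $M_3$ from $M_2$ by replacing each element of $W$ by a loop and each element of $S$ by a coloop. Then $M_3$ is framed by $B_0 \cup S$, which is a basis of $M$. The three steps have lengths at most $t$, $2t$ and $4t$, so $k = 7t$ satisfies the theorem.
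\end{proof}

\begin{proof}[Proof of Theorem~\ref{char}]
Write $\nu(M)$ for the maximum number of disjoint cocircuits of $M$. A union of $k+1$ disjoint cocircuits is a $(k+1)$-cut, and an elementary lift or projection changes the codimension of each set by at most one. So, if $N$ is a distance-$k$ perturbation of $M$, then $\nu(N) < (k+1)(\nu(M)+1)$, and likewise with $M$ and $N$ exchanged.

Suppose that $N$ is framed by $B$. Pairwise nonadjacent elements of $B$ have disjoint fundamental cocircuits. Conversely, every cocircuit meets $B$, and two cocircuits that meet a common triangle intersect. So $\nu(N)$ is the largest size of a set of pairwise nonadjacent elements of $B$. With Theorem~\ref{main}, this shows that (i) implies (ii), and that (ii) bounds $\nu$ on $\cN$.

The class of frame matroids is minor-closed and does not contain $U_{4,8}$; see~\cite{gn}. It contains no rank-$7$ projective geometry, since a rank-$7$ frame matroid is covered by $21$ lines. By \cite[Theorem~5.3]{gn}, if a matroid has a $U_{s',2s'}$-minor with $s' = s2^{4s}$, then each of its elementary lifts and projections has a $U_{s,2s}$-minor; by the same theorem, these operations reduce the rank of a largest projective geometry minor by at most two. Thus (ii) implies (i).
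\end{proof}

\begin{proof}[Proof of Theorem~\ref{dense}]
Let $(S,B)$ be a $(t,t)$-scaffold given by Theorem~\ref{maintech}, and let $B_0 \subseteq B$ be a basis of $M \con S$. Let $G$ be the graph that the scaffold induces on $B_0$. It has at least $r-t$ vertices and, by (S3), no stable set of size $\alpha = (p+1)(t+1)$. By Tur\'an's theorem, $G$ has at least $r^2/(3\alpha)$ edges when $r$ is large. Elements with different pairs of ends in $B_0$ are not parallel, which gives the bound on the number of points.

By a theorem of Duchet and Meyniel~\cite{dm}, the graph $G$ has a complete minor on at least $(r-t)/(2\alpha)$ vertices. In $M \con S$, contract the vertices of $G$ that lie in no branch set, and one element for each edge of a spanning tree of each branch set. The vertices in each branch set become parallel, and choosing one from each gives a spanning clique.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{conn}]
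Suppose that $M$ has $\nu \ge 2$ disjoint cocircuits, and let $X$ be one of them. Then $\codim_M(X) \ge \nu-1$ and $\codim_M(E-X) = 1$, so $r_M(X)+r_M(E-X)-r(M) \le r(M)-\nu$. Vertical connectivity gives $\nu \le c+1$, and Theorem~\ref{main} applies with $p = c+1$.
\end{proof}

\end{document}
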